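# A short proof of the signature tail formula for pure rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Gao proved the conjecture of Boedihardjo, Geng and Souris that the signature tail of a pure $m$-rough path $\exp(tl)$ equals the norm of the degree-$m$ part of $l$. We give a self-contained one-page proof of both the upper and the lower bound. It uses no path developments. It also applies in infinite dimensions, to every tensor polynomial without constant term, and to every family of cross norms.

## 1. Introduction

Let $V$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, and put $V^{\otimes0}=\mathbb K$. We assume that the tensor powers of $V$ carry *cross norms*, meaning that

$$
\|\xi\otimes\eta\|=\|\xi\|\,\|\eta\|\qquad(\xi\in V^{\otimes j},\ \eta\in V^{\otimes k}).\tag{1}
$$

In infinite dimensions, $V^{\otimes n}$ denotes the completed tensor power. We write $\pi_n$ for the projection of a tensor series onto $V^{\otimes n}$, and $u!=\Gamma(u+1)$.

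**Theorem.** *Assume (1). Let $m\ge1$ and $l=l_1+\dots+l_m$ with $l_r\in V^{\otimes r}$. Then*

$$
\limsup_{n\to\infty}\Big((n/m)!\,\|\pi_n(\exp l)\|\Big)^{m/n}=\|l_m\|.\tag{2}
$$

### The rough path setting

The papers [BGS] and [LG] use *reasonable tensor algebra norms*. These are permutation invariant, and they satisfy $\|\xi\otimes\eta\|\le\|\xi\|\|\eta\|$ for tensors and $\|\varphi\otimes\psi\|\le\|\varphi\|\|\psi\|$ for functionals. Such norms satisfy (1): if $\varphi,\psi$ are unit functionals norming $\xi,\eta$, then

$$
\|\xi\|\|\eta\|=(\varphi\otimes\psi)(\xi\otimes\eta)\le\|\xi\otimes\eta\|.
$$

A *pure $m$-rough path* is a path $\mathbf X_t=\exp(tl)$, $0\le t\le1$, truncated at degree $m$, where $l$ is a Lie polynomial. The untruncated functional $\exp((t-s)l)$ is multiplicative and its $n$-th level is $O(|t-s|^{n/m})$, so it is the Lyons extension of $\mathbf X$. Hence the signature of $\mathbf X$ is $\exp l$, and the left side of (2) is by definition the signature tail $L_m(\mathbf X)$. The Theorem therefore contains the main theorem of [LG], namely $L_m(\mathbf X)=\|l_m\|$.

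### Previous results

Boedihardjo, Geng and Souris [BGS] conjectured (2) for pure rough paths and identified $\|l_m\|$ as the local $m$-variation of $\mathbf X$. They proved the upper bound using a multivariate neoclassical inequality. For projective norms in finite dimensions, they obtained the lower bound up to a factor $c(m,\dim V)$, using representations of semisimple Lie algebras. They also proved equality in several special cases.

Li and Gao [LG] proved the conjecture for finite-dimensional $V$ and all reasonable tensor algebra norms. To my knowledge, theirs is the only previous proof. They quote the upper bound from [BGS]. For the lower bound, they:

- build a cyclic development on $\mathbb K\oplus V\oplus\dots\oplus V^{\otimes(m-1)}$ from a functional norming $l_m$;
- prove that it is contractive on every tensor level, using permutations and partial contractions;
- complexify it when $\mathbb K=\mathbb R$;
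- follow an eigenvalue under dilation by finite-dimensional perturbation theory;
- compare the resulting growth rate with the signature tail.

The analogous length conjecture for paths of bounded variation is proved in a recent preprint of Medwed [M]. That result does not cover (2) for $m\ge2$.

### What is new

The main contribution is the proof in Section 2. We estimate the $\ell^1$ norm of the dilated signature directly. One short lemma replaces the first four steps above, and the inequality $\|e^a\|\le e^{\|a\|}$ replaces the neoclassical inequality. There are no case distinctions.

The proof also removes three hypotheses from the theorem of [LG]: finite dimension, the Lie property of $l$, and permutation invariance of the norms. It gives the explicit two-sided estimate (3) below, valid at every scale.

Section 3 is a supplement and is not needed for the Theorem. It uses (3) to show that, for pure rough paths, the limsup is a limit along the nonvanishing levels.

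### Sources of the ideas

The study of signatures through exponential growth under dilation comes from Hambly and Lyons [HL], and is also used in [BGS] and [LG]. The $\ell^1$ norms on the tensor algebra are standard; see for example [CL]. The Lemma is modelled on the classical fact that the spectrum of a non-surjective isometry is the whole closed unit disc, and its proof uses the usual Laplace formula for a resolvent. Steps 2 and 3 reprove the classical formula for the type of an entire function in terms of its coefficients [B, Chapter 2].

## 2. Proof of the Theorem

Let $A$ be the space of tensor series $x=(x_0,x_1,\dots)$, $x_n\in V^{\otimes n}$, such that

$$
\|x\|:=\sum_{n\ge0}\|x_n\|<\infty .
$$

By (1), $A$ is a unital Banach algebra over $\mathbb K$ under the tensor product, which we write as juxtaposition.

**Lemma.** *Let $a\in A$ have zero constant term, and let $c\in\mathbb R$. If $\|ax\|\ge c\|x\|$ for all $x\in A$, then $\|e^a\|\ge e^c$.*

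*Proof.* Suppose that $\|e^a\|<e^c$. Then $c>0$, because $e^a$ has constant term $1$. Also $\|e^{a-c}\|<1$, so the bound $\|e^{t(a-c)}\|\le e^{\|a-c\|}\,\|e^{a-c}\|^{\lfloor t\rfloor}$ shows that $e^{t(a-c)}$ decays exponentially as $t\to\infty$. Hence

$$
x=\int_0^\infty e^{t(a-c)}\,dt
$$

converges in $A$. The fundamental theorem of calculus gives $(a-c)x=-1$, that is, $cx=1+ax$. Since $ax$ has zero constant term, taking norms gives

$$
c\|x\|=1+\|ax\|\ge1+c\|x\|,
$$

a contradiction. $\square$

Put $s_n=\|\pi_n(\exp l)\|$ and $\sigma=\|l_m\|$, and let $L$ be the left side of (2). For $\rho>0$, put

$$
F(\rho)=\sum_{n\ge0}s_n\rho^n,\qquad R(\rho)=\sum_{r=1}^{m-1}\|l_r\|\rho^r .
$$

**Step 1: the growth of $F$.** Let $a=\sum_{r=1}^m\rho^rl_r$. Then $\pi_n(e^a)=\rho^n\pi_n(e^l)$, so $F(\rho)=\|e^a\|$.

Since $l_m$ is homogeneous, (1) gives $\|l_mx\|=\sum_n\|l_m\otimes x_n\|=\sigma\|x\|$ for every $x\in A$. By the triangle inequality,

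$$
\|ax\|\ge\big(\sigma\rho^m-R(\rho)\big)\|x\|.
$$

The Lemma and the inequality $\|e^a\|\le e^{\|a\|}$ now give

$$
\sigma\rho^m-R(\rho)\ \le\ \log F(\rho)\ \le\ \sigma\rho^m+R(\rho).\tag{3}
$$

In particular, $\rho^{-m}\log F(\rho)\to\sigma$ as $\rho\to\infty$.

**Step 2: $L\le\sigma$.** Fix $\tau>\sigma$. Given $n$, put $u=n/m$ and choose $\rho$ with $\tau\rho^m=u$. For large $n$, (3) gives $s_n\rho^n\le F(\rho)\le e^{u}$, and so $s_n^{1/u}\le e\tau/u$. By Stirling's formula, $(u!)^{1/u}\sim u/e$. Hence $L\le\tau$. Let $\tau\downarrow\sigma$.

**Step 3: $L\ge\sigma$.** Fix $\tau>L$. There is a constant $C$ such that $s_n\le C\tau^{n/m}/(n/m)!$ for all $n\ge0$. For $u\ge0$ and $y>0$ we have

$$
u!\ge\int_y^\infty t^ue^{-t}\,dt\ge y^ue^{-y}.
$$

Taking $u=n/m$ and $y=\tau\rho^m$ gives $s_n\rho^n\le Ce^{\tau\rho^m}$ for all $n$ and $\rho$. Therefore, for $0<\theta<1$,

$$
F(\theta\rho)\le\frac{C\,e^{\tau\rho^m}}{1-\theta}.
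$$

Take logarithms, divide by $\rho^m$ and let $\rho\to\infty$. By (3), we obtain $\sigma\theta^m\le\tau$. Letting $\theta\uparrow1$ and $\tau\downarrow L$ completes the proof of the Theorem. $\blacksquare$

## 3. Supplement: existence of the limit

**Proposition.** *Let $V$ be finite dimensional, with reasonable tensor algebra norms. Let $l=l_1+\dots+l_m$ be a Lie polynomial with $l_m\ne0$, and put $d=\gcd\{r:l_r\ne0\}$. Then $\pi_n(\exp l)=0$ unless $d\mid n$, and*

$$
\lim_{n\to\infty,\ d\mid n}\Big((n/m)!\,\|\pi_n(\exp l)\|\Big)^{m/n}=\|l_m\|.
$$

*Proof.* Keep the notation of Section 2, and write $S=\exp l$ and $S_n=\pi_n(S)$. The first assertion is clear. By the Theorem, it suffices to show that the liminf along multiples of $d$ is at least $\sigma$.

*Comparing two levels.* We use the supermultiplicativity argument of Chang, Lyons and Ni [CLN]; see also [BG]. The exponential of a Lie polynomial satisfies the shuffle identity [R, Theorem 3.2]: $S_j\otimes S_k$ is a sum of $\binom{j+k}{j}$ tensors, each obtained from $S_{j+k}$ by permuting the factors. By (1) and permutation invariance, the numbers $b_n=n!\,s_n$ satisfy $b_{j+k}\ge b_jb_k$.

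Let $H=\{n\ge1:s_n>0\}$. Every element of $H$ is a multiple of $d$. Since $l=\log S$, every $r$ with $l_r\ne0$ is a multiple of $\gcd H$. Thus $\gcd H=d$.

Choose a finite set $H_0\subset H$ with greatest common divisor $d$, and choose $\kappa\in(0,1]$ with $b_h\ge\kappa^h$ for all $h\in H_0$. Every sufficiently large multiple $k$ of $d$ is a sum of elements of $H_0$, so $b_k\ge\kappa^k$. Since $n!/j!\le n^{n-j}$, we obtain

$$
s_n\ge(\kappa/n)^{n-j}s_j\tag{4}
$$

whenever $n-j$ is a sufficiently large multiple of $d$.

*Finding a large level just below $n$.* Let $n\to\infty$ through multiples of $d$. Put

$$
w=n^{1-1/(3m)},\qquad t=n^{-1/(2m)},\qquad \mu=n-2w,
$$

and define $\rho$ by $m\sigma\rho^m=\mu$. By (3),

$$
\log\frac{F(\rho e^{\pm t})}{F(\rho)}
=\frac{\mu}{m}\big(e^{\pm mt}-1\big)+O(n^{1-1/m})
=\pm\mu t+O(n^{1-1/m}).
$$

Since $tw=n^{1-5/(6m)}$ dominates the error term,

$$
\sum_{|j-\mu|>w}s_j\rho^j
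\le e^{-tw}\Big(e^{-\mu t}F(\rho e^{t})+e^{\mu t}F(\rho e^{-t})\Big)
=o\big(F(\rho)\big).
$$

There are only $o(n)$ integers $j$ with $|j-\mu|\le w$. So for large $n$, one of them satisfies $s_j\rho^j\ge F(\rho)/n$. For this $j$ we have $d\mid j$ and $w\le n-j\le3w$.

Using (4), then $\rho\ge1$, and finally (3), we get

$$
s_n\rho^n\ge(\kappa/n)^{3w}\,\frac{F(\rho)}{n}=\exp\big(n/m+o(n)\big).
$$

Hence $s_n^{m/n}\ge(1+o(1))\,em\sigma/n$, and Stirling's formula gives the claim. $\blacksquare$
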